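\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{egs}[thm]{Examples}
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lS}{\mathbb{S}}
\newcommand{\lZ}{\mathbb{Z}}
\newcommand{\lQ}{\mathbb{Q}}
\newcommand{\lF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}
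\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Mod}{Mod}

\title{The additivity of traces without coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Groth, Ponto, and Shulman proved that traces in a stable monoidal derivator are additive on coherent endomorphisms of cofiber sequences.
For arbitrary endomorphisms of distinguished triangles this is known to fail.

We determine when coherence can be dropped at the cost of a nilpotent error.
It suffices that one vertex of the triangle be Schur-finite, in the integral sense.
Conversely, a dualizable object of a presentably symmetric monoidal stable $\infty$-category which guarantees a nilpotent error after every base change must be Schur-finite.
The first implication comes with the best possible exponent, and the second with a bound of the best possible order.
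As an application, traces are additive on all endomorphisms of triangles of perfect modules over an $E_\infty$-ring $R$ if and only if $\pi_0R$ is reduced.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $x\to y\to z\to\Sigma x$ be a distinguished triangle of perfect complexes over a field.
Any endomorphism $\phi=(\phi_x,\phi_y,\phi_z)$ of this triangle acts on the long exact homology sequence, and therefore its \emph{defect}
\[ \df(\phi)=\tr(\phi_x)-\tr(\phi_y)+\tr(\phi_z) \]
is zero.
Ferrand~\cite{ferrand} found that over a commutative ring the defect can be any element of square zero.
The accepted remedy is to consider only those $\phi$ which are \emph{coherent}.
Following May~\cite{may}, Groth, Ponto, and Shulman~\cite{gps} showed that in a closed symmetric monoidal stable derivator, the defect vanishes whenever $\phi$ is induced by a morphism of bicartesian squares.
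Their theorem includes twisted endomorphisms, whose traces are morphisms $p\to q$ between auxiliary objects.

In this paper we remove the coherence hypothesis and find out how much of the theorem survives.
Say that an object $z$ satisfies a \emph{permutation identity of degree $N$} if the identity of $z^{\otimes N}$ is an integer linear combination of nontrivial permutations of the factors, and call $z$ \emph{Schur-finite} if this happens for some $N$.
We will show (Theorem~\ref{thm:main}) that in a strong derivator of the above kind, if just one of the three dualizable objects $x,y,z$ satisfies such an identity, then \emph{every} twisted endomorphism of the triangle satisfies
\[ \big(\tr(\phi_x)-\tr(\phi_y)+\tr(\phi_z)\big)^{\otimes N}=0. \]
The exponent $N$ cannot be lowered.
When the endomorphism ring of the unit is reduced, this gives exact additivity for all untwisted endomorphisms of the triangle.
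The hypothesis holds for every perfect module over every $E_\infty$-ring.

Some hypothesis is needed, since there are examples in which the endomorphism ring of the unit is $\lZ$ and the defect is $1$.
Our second main result (Theorem~\ref{thm:converse}) says that Schur-finiteness is exactly the right one.
If $z$ is a dualizable object of a presentably symmetric monoidal stable $\infty$-category, then
\begin{quote}
\emph{$z$ is Schur-finite if and only if, after any base change, all twisted endomorphisms of all triangles of dualizable objects with vertex $z$ have $\otimes$-nilpotent defect.}
\end{quote}
There is no restriction on the characteristic in either direction.

We also find the best exponent in Ferrand's original setting.
If one vertex is a complex of free modules of total rank $r$ over a commutative ring, then $\df(\phi)^{r+1}=0$.
For an object with $r$ cells in a general derivator we prove only the exponent $676r^2$, and we do not know whether $r+1$ suffices there.

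\subsection{Why Schur-finiteness?}

Most extensions of~\cite{gps} keep the coherence hypothesis.
Gallauer~\cite{gallauer} and Ponto--Shulman~\cite{ps} replace cofibers by more general colimits, Jin--Yang~\cite{jy} treat traces defined by local duality, and Ramzi~\cite{ramzi} and Carmeli--Cnossen--Ramzi--Yanovski~\cite{ccry} give $\infty$-categorical proofs.
We know of two earlier results about incoherent endomorphisms.
As explained in~\cite{ferrand}, work of Knudsen and Mumford~\cite{km} shows that Ferrand's phenomenon does not occur for perfect complexes on a reduced scheme.
Biglari~\cite{biglari} proves additivity for automorphisms of finite order, over an algebraically closed field of characteristic zero; we extend this in Proposition~\ref{prop:separable}.

For schemes one can argue by passing to residue fields.
These are not available in a general derivator, or even for a general $E_\infty$-ring (see~\cite{riedel}), and permutations serve as a substitute.
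A defect is always the trace of a map $\delta$ of square zero, and the composite of $\delta^{\otimes N}$ with any nontrivial permutation has trace zero.
A linear relation among permutations therefore constrains $\tr(\delta)^N$.
This mechanism is not ours: Etingof and Penneys~\cite{ep} use it to show that nilpotent endomorphisms have trace zero in rigid braided categories of moderate growth over a field.

Rational Schur-finiteness goes back to Deligne~\cite{deligne02}, and its stability under cofibers is proved in~\cite{mazza,hyslop}.
The integral notion is studied in~\cite{integral}, where Theorem~4.4 establishes stability under cofibers, assuming an axiom on tensor powers.
We give a separate proof for derivators because we want an explicit degree.
To our knowledge, the additivity theorem stated above, its converse, and the explicit exponents are new.

\subsection{An outline of this paper}

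In \S\ref{sec:review} we fix notation and state the theorem of~\cite{gps} in the form we need.
In \S\ref{sec:defect} we use it to identify defects with traces of maps whose composites vanish.

The next four sections concern such traces.
We bound their products using permutation identities in \S\ref{sec:identities}, construct identities for filtered objects in \S\ref{sec:filtrations}, and treat perfect complexes by a determinant computation in \S\ref{sec:complexes}.
In \S\ref{sec:generic} we go in the opposite direction, and build a family of maps for which the product of the traces is a Young symmetrizer.
The main theorems are deduced in \S\ref{sec:main}, where we also discuss their sharpness.
One lemma requiring more work with coherent diagrams is postponed to Appendix~\ref{sec:appendix}.

\section{Review of traces in stable derivators}\label{sec:review}

We use the terminology of~\cite{gps}; see also~\cite{groth}.
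Throughout, $\D$ is a closed symmetric monoidal derivator which is stable and strong.
Its underlying category $\D(\one)$ is triangulated, and tensoring with any object preserves distinguished triangles~\cite[\S4]{gps}.
We write $\lS$ for the unit and $Dz$ for the dual of a dualizable object $z$.
If two vertices of a distinguished triangle are dualizable, so is the remaining one~\cite[\S10]{gps}.

\begin{eg}\label{eg:infty}
A presentably symmetric monoidal stable $\infty$-category is presented by a combinatorial symmetric monoidal model category~\cite{ns}.
By~\cite[\S9]{gps}, its homotopy category is therefore $\D(\one)$ for some $\D$ as above.
\end{eg}

A \textbf{twisted endomorphism} of $z$ is a morphism $\delta\colon p\otimes z\to z\otimes q$; it is \textbf{untwisted} if $p=q=\lS$.
If $z$ is dualizable, then $\delta$ has a mate $p\to Dz\otimes z\otimes q$, and composing with evaluation gives its \textbf{trace} $\tr(\delta)\colon p\to q$.
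In string diagrams, one joins the output $z$ of $\delta$ to its input $z$.

\begin{defn}
Let $\Delta=(x\xrightarrow{f}y\xrightarrow{g}z\xrightarrow{h}\Sigma x)$ be a distinguished triangle of dualizable objects.
A \textbf{twisted endomorphism} $\phi$ of $\Delta$ is a commutative diagram
\[\xymatrix@C=3pc{
p\otimes x\ar[r]^{1\otimes f}\ar[d]^{\phi_x}&p\otimes y\ar[r]^{1\otimes g}\ar[d]^{\phi_y}&p\otimes z\ar[r]^{1\otimes h}\ar[d]^{\phi_z}&p\otimes\Sigma x\ar[d]^{\Sigma\phi_x}\\
x\otimes q\ar[r]_{f\otimes1}&y\otimes q\ar[r]_{g\otimes1}&z\otimes q\ar[r]_{h\otimes1}&\Sigma x\otimes q
}\]
in the ordinary category $\D(\one)$.
Its \textbf{defect} is
\[\df(\phi)=\tr(\phi_x)-\tr(\phi_y)+\tr(\phi_z)\colon p\to q.\]
\end{defn}

Choose a bicartesian square $X\in\D(\Box)$ giving rise to $\Delta$.
We call $\phi$ \textbf{coherent} if it is induced by a morphism $p\otimes X\to X\otimes q$ in $\D(\Box)$.
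Powers of an untwisted coherent endomorphism are coherent.
The following combines the main theorem of~\cite[\S12]{gps} with the proof of its corollary.

\begin{thm}[Groth--Ponto--Shulman]\label{thm:gps}
Coherent twisted endomorphisms have defect zero.
Any pair $(\phi_x,\phi_y)$ making the left-hand square commute extends to a coherent twisted endomorphism $(\phi_x,\phi_y,\psi_z)$.
\end{thm}

\begin{rmk}\label{rmk:rotate}
For the triangle $x\to0\to\Sigma x\to\Sigma x$ the only possible $\psi_z$ is $\Sigma\phi_x$, so $\tr(\Sigma\phi_x)=-\tr(\phi_x)$.
Hence rotating a triangle together with a twisted endomorphism changes the defect only by a sign.
A hypothesis on one vertex may thus always be placed on $z$.
\end{rmk}

\section{The defect of an endomorphism}\label{sec:defect}

Twisted endomorphisms $\delta_i\colon p_i\otimes z\to z\otimes q_i$ can be composed, by setting
\[\delta_i\diamond\delta_j=(\delta_i\otimes1_{q_j})\circ(1_{p_i}\otimes\delta_j)\colon p_i\otimes p_j\otimes z\to z\otimes q_i\otimes q_j.\]

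\begin{defn}
A family $\delta_1,\dots,\delta_n$ is \textbf{orthogonal} if $\delta_i\diamond\delta_j=0$ whenever $i\neq j$.
Repetitions in the family are allowed.
\end{defn}

\begin{lem}\label{lem:reduce}
Let $\phi_1,\dots,\phi_n$ be twisted endomorphisms of $\Delta$.
There is an orthogonal family $\delta_1,\dots,\delta_n$ on $z$, with the same twists, such that $\df(\phi_i)=\tr(\delta_i)$ and $\delta_i\diamond\delta_i=0$ for all $i$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:gps} there is a twisted endomorphism $\psi_i$ of defect zero which agrees with $\phi_i$ on $x$ and $y$.
Put $\delta_i=(\phi_i)_z-(\psi_i)_z$, so that $\df(\phi_i)=\tr(\delta_i)$.
Since $(0,0,\delta_i)$ is a twisted endomorphism of $\Delta$, we have $\delta_i(1\otimes g)=0$ and $(h\otimes1)\delta_i=0$.
The triangle $\Delta\otimes q_i$ is distinguished, so the second equation gives a factorization $\delta_i=(g\otimes1)u_i$.
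Now for all $i$ and $j$,
\[\delta_i\diamond\delta_j=\big(\delta_i(1_{p_i}\otimes g)\otimes1_{q_j}\big)\circ(1_{p_i}\otimes u_j)=0.\qedhere\]
\end{proof}

The converse is a general form of Ferrand's example.

\begin{lem}\label{lem:realize}
Let $p$ and $z$ be dualizable, and let $\delta\colon p\otimes z\to z$ satisfy $\delta\diamond\delta=0$.
Then some distinguished triangle of dualizable objects with vertex $z$ has a twisted endomorphism with defect $\tr(\delta)\colon p\to\lS$.
\end{lem}
\begin{proof}
Complete $g=\delta$ to a distinguished triangle $x\to p\otimes z\xrightarrow{g}z\xrightarrow{h}\Sigma x$.
Then $\delta(1\otimes g)=0$ and $h\delta=0$, so $(0,0,\delta)$ is a twisted endomorphism of it.
\end{proof}

\begin{eg}\label{eg:one}
The following kind of category appears in~\cite[5.8]{deligne07}.
Let $\mathcal B$ be the $\lZ$-linear rigid symmetric monoidal category of oriented Brauer diagrams with strands labeled by $\lZ[\delta]/(\delta^2)$, in which a closed loop labeled $a+b\delta$ is evaluated as $b$.
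It embeds fully faithfully and monoidally into the derived category of $\mathcal B$-modules under Day convolution.
There $\End(\lS)=\lZ$, and the generating object has an endomorphism of square zero and trace $1$.
By Lemma~\ref{lem:realize}, some untwisted endomorphism of a triangle has defect $1$.
\end{eg}

Before restricting the objects, we note what can be obtained by restricting the endomorphism.
For automorphisms of finite order over an algebraically closed field of characteristic zero, the next result is due to Biglari~\cite{biglari}.

\begin{prop}\label{prop:separable}
Let $k=\End(\lS)$, let $\phi$ be an untwisted endomorphism of $\Delta$, and suppose $P(\phi)=0$ for some $P\in k[T]$.
Then $\df(\phi)$ is annihilated by every element of $k$ lying in the ideal $(P,P')$.
In particular, $\df(\phi)=0$ if $\phi$ is idempotent, and $n\cdot\df(\phi)=0$ if $\phi^n=1$.
\end{prop}
\begin{proof}
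Let $\psi$ be coherent and agree with $\phi$ on $x$ and $y$, and put $\delta=\phi_z-\psi_z$.
Each $\psi^j$ is coherent and agrees with $\phi^j$ on $x$ and $y$, so the proof of Lemma~\ref{lem:reduce} gives $\delta(\phi_z^j-\psi_z^j)=0$.
Thus
\[\phi_z^m-\psi_z^m=\sum_{i+j=m-1}\phi_z^i\,\delta\,\psi_z^j=\sum_{i+j=m-1}\phi_z^i\,\delta\,\phi_z^j.\]
By cyclicity and linearity of the trace, $\df(Q(\phi))=\tr(Q'(\phi_z)\delta)$ for all $Q\in k[T]$.
If $c=UP+VP'$ lies in $k$, take $Q=VP$.
Then $Q(\phi)=0$ and $Q'(\phi_z)=c$, so $0=c\tr(\delta)=c\df(\phi)$.
For the last assertions, use $(2T-1)^2-4(T^2-T)=1$ and $T\cdot nT^{n-1}-n(T^n-1)=n$.
\end{proof}

\section{Permutation identities and traces}\label{sec:identities}

We let $\sigma\in\Sy_n$ act on $z^{\otimes n}$ by moving the $j$th factor to position $\sigma(j)$.

\begin{defn}[cf.~\cite{integral}]
A \textbf{permutation identity of degree $N$} for $z$ is an element $\sum_\sigma a_\sigma\sigma\in\lZ[\Sy_N]$ with $a_1=1$ which acts as zero on $z^{\otimes N}$.
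We call $z$ \textbf{Schur-finite} if it satisfies a permutation identity of some degree $N\geq1$.
\end{defn}

An identity of degree $N$ gives one of every larger degree.
Identities pass to retracts, and are preserved by additive strong symmetric monoidal functors.
In a $\lQ$-linear category we recover the usual notion of Schur-finiteness, since every nonzero two-sided ideal of $\lQ[\Sy_N]$ contains a Young symmetrizer.

\begin{egs}\label{egs:identities}
The symmetry of $\Sigma\lS\otimes\Sigma\lS$ is $-1$ by~\cite[\S4]{gps}.
Hence each $\Sigma^k\lS$ satisfies an identity of degree $2$, and twisting by the sign character turns identities for $z$ into identities for $\Sigma^{\pm1}z$.
An invertible object $z$ satisfies an identity of degree $3$, since $z^{\otimes3}$ has an abelian automorphism group and so $3$-cycles act trivially.
The antisymmetrizer is an identity of degree $r+1$ for $\lS^{\oplus r}$.
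\end{egs}

Fix an orthogonal family $\delta_1,\dots,\delta_n$ on a dualizable object $z$, and regard $\delta_1\otimes\dots\otimes\delta_n$ as a twisted endomorphism of $z^{\otimes n}$.
For $\sigma\in\Sy_n$ and untwisted endomorphisms $e_1,\dots,e_n$ of $z$, define
\[T(\sigma;e_1,\dots,e_n)=\tr\big(\sigma\circ(e_1\otimes\dots\otimes e_n)\circ(\delta_1\otimes\dots\otimes\delta_n)\big)\colon\textstyle\bigotimes_ip_i\to\bigotimes_iq_i.\]
In its string diagram, the output $z$ of $\delta_j$ passes through $e_j$ and enters $\delta_{\sigma(j)}$.
This expression is additive in each $e_j$, and we have
\begin{align}
T(1;1,\dots,1)&=\tr(\delta_1)\otimes\dots\otimes\tr(\delta_n),\label{eq:T1}\\
T(\sigma;e_1,\dots,e_n)&=0\quad\text{if $e_j=1$ and $\sigma(j)\neq j$ for some $j$.}\label{eq:T2}
\end{align}
Indeed, in the second case the diagram contains $\delta_{\sigma(j)}\diamond\delta_j=0$ as a subdiagram.
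The next proposition is the argument of~\cite{ep}, adapted to twisted families.

\begin{prop}\label{prop:identity}
If $z$ satisfies a permutation identity of degree $n$, then $\tr(\delta_1)\otimes\dots\otimes\tr(\delta_n)=0$.
\end{prop}
\begin{proof}
The identity gives $\sum_\sigma a_\sigma T(\sigma;1,\dots,1)=0$.
By~\eqref{eq:T2}, only the term~\eqref{eq:T1} survives.
\end{proof}

A better bound holds for objects which split into even and odd parts, as in Kimura's notion of finite dimensionality~\cite{kimura}.

\begin{defn}
An object has \textbf{rank at most $(a|b)$} if it is of the form $u\oplus v$, where $\sum_\sigma\sgn(\sigma)\sigma$ acts as zero on $u^{\otimes(a+1)}$ and $\sum_\sigma\sigma$ acts as zero on $v^{\otimes(b+1)}$.
\end{defn}

\begin{prop}\label{prop:kimura}
If $z$ has rank at most $(a|b)$ and $n>a+b$, then $\tr(\delta_1)\otimes\dots\otimes\tr(\delta_n)=0$.
\end{prop}
\begin{proof}
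Let $\pi$ be the projector onto $u$.
For $I\subseteq\{1,\dots,n\}$, let $e^I_j$ be $\pi$ if $j\in I$ and $1-\pi$ otherwise.
Consider the sum
\[\sum_{(I,\sigma)\,:\,\sigma(I)=I}\sgn(\sigma|_I)\,T(\sigma;e^I).\]
For fixed $I$, the sum over $\sigma$ applies the antisymmetrizer to $|I|$ copies of $u$ and the symmetrizer to $n-|I|$ copies of $v$.
One of these is zero, so the whole sum vanishes.

Now fix $\sigma\neq1$ instead, and choose a cycle of $\sigma$ of length $k\geq2$.
By~\eqref{eq:T2} and additivity, replacing $1-\pi$ by $\pi$ at one index of this cycle changes the sign of $T$.
Adding the whole cycle to a set $I$ disjoint from it therefore multiplies $T(\sigma;e^I)$ by $(-1)^k$, while it multiplies $\sgn(\sigma|_I)$ by $(-1)^{k-1}$.
So the terms belonging to $\sigma$ cancel in pairs.
What remains is $\sum_IT(1;e^I)=T(1;1,\dots,1)$.
\end{proof}

\section{Permutation identities for filtered objects}\label{sec:filtrations}

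We say that $y$ is \textbf{built from} $z_1,\dots,z_r$ if there are distinguished triangles $y_{j-1}\to y_j\to z_j\to\Sigma y_{j-1}$ with $y_0=0$ and $y_r\cong y$.
It has \textbf{$r$ cells} if each $z_j$ can be taken to be a shift of $\lS$.
An identity for the direct sum of the $z_j$ need not hold for $y$, but we have the following substitute, proved in Appendix~\ref{sec:appendix}.

\begin{lem}\label{lem:filtered}
Suppose $y$ is built from $z_1,\dots,z_r$, and let $w=z_1\oplus\dots\oplus z_r$.
If $a\in\lZ[\Sy_n]$ acts as zero on $w^{\otimes n}$, then it acts nilpotently on $y^{\otimes n}$.
\end{lem}

We therefore look for identities for $w$ which are idempotent up to a scalar.
The first step is Latyshev's counting argument from the theory of polynomial identities~\cite{latyshev}, carried out with $r$ colors.

\begin{lem}\label{lem:count}
Suppose $z_j$ satisfies a permutation identity of degree $N_j$, and let $m=\sum_j(N_j-1)$.
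For $n\geq1$, the image of $\lZ[\Sy_n]$ in $\End(w^{\otimes n})$ is generated as an abelian group by at most $m^{2n}$ elements.
\end{lem}
\begin{proof}
We have $w^{\otimes n}=\bigoplus_Sz_{S_1}\otimes\dots\otimes z_{S_n}$, where $S$ ranges over the colorings of $\{1,\dots,n\}$ by $\{1,\dots,r\}$.
Let $\sigma_S$ act as $\sigma$ on the summand $S$ and as zero on the others, so that $\sigma=\sum_S\sigma_S$.
A subgroup of an abelian group on $m^{2n}$ generators needs no more generators than that, so it suffices to bound the group generated by all the $\sigma_S$.

Suppose $\sigma$ is decreasing on some $N_j$ positions of color $j$.
The identity for $z_j$ expresses $\sigma_S$ as an integer combination of the maps $(\sigma\tau)_S$, where $\tau\neq1$ permutes these positions.
Each such $\sigma\tau$ precedes $\sigma$ lexicographically.
Thus we need only keep the pairs $(S,\sigma)$ with no such decreasing subsequence.

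For such a pair, label each position by its color and by the length of the longest decreasing subsequence of that color ending there.
There are $m$ possible labels, and $\sigma$ is increasing on the positions with a given label.
Give the value $\sigma(i)$ the label of $i$.
Then $(S,\sigma)$ is determined by the labelings of the positions and of the values, which leaves at most $m^{2n}$ possibilities.
\end{proof}

For a partition $\lambda$ of $n$, let $H_\lambda$ be the product of its hook lengths, so that the associated irreducible representation has dimension $f_\lambda=n!/H_\lambda$.
The Young symmetrizer $c_\lambda\in\lZ[\Sy_n]$ has coefficient $1$ at the identity and satisfies $c_\lambda^2=H_\lambda c_\lambda$.
The use of staircase diagrams to make $H_\lambda$ prime to a given prime is borrowed from J.~Smith's idempotents~\cite[Appendix~C]{ravenel}.

\begin{lem}\label{lem:core}
For every $m\geq1$ and every prime $\ell$, there is a partition $\lambda$ of some $n\leq676m^2$ such that $\ell\nmid H_\lambda$ and $f_\lambda>m^n$.
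\end{lem}
\begin{proof}
First suppose $\ell\leq26m$.
Let $s=\ell k$ be the least multiple of $\ell$ with $s\geq26m$, so that $s<52m$.
Put $a=\lfloor\ell/2\rfloor$ and $b=\lceil\ell/2\rceil$.
Obtain $\lambda$ from the staircase $(k,k-1,\dots,1)$ by replacing each box with a rectangle having $a$ columns and $b$ rows.
Its hook lengths have the form $t\ell+i+j+1$ with $0\leq t<k$, $0\leq i<a$ and $0\leq j<b$.
They are thus prime to $\ell$ and less than $s$.

Since $n=abk(k+1)/2$ and $2\ell^2/9\leq ab\leq\ell^2/4$, we have $s^2/9<n\leq s^2/4<676m^2$.
Using $n!>(n/e)^n$ and $9e<26$, we get
\[f_\lambda>\Big(\frac{n}{es}\Big)^n>\Big(\frac{s}{9e}\Big)^n>m^n.\]
Finally, the partition constructed for the prime $2$ has all its hook lengths below $26m$, so it also serves for every $\ell>26m$.
\end{proof}

\begin{thm}\label{thm:filtered}
Suppose $y$ is built from $z_1,\dots,z_r$, where $z_j$ satisfies a permutation identity of degree $N_j$, and suppose $m=\sum_j(N_j-1)\geq1$.
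Then $y$ satisfies a permutation identity of degree $676m^2$.
\end{thm}
\begin{proof}
Let $N=676m^2$.
Consider the elements of $\lZ[\Sy_N]$ which act as zero on $y^{\otimes N}$.
Their coefficients at the identity form an ideal $J\subseteq\lZ$, and we must show that no prime $\ell$ divides all of $J$.

Choose $\lambda$ and $n$ for $\ell$ as in Lemma~\ref{lem:core}, and let $B$ be the image of $\lZ[\Sy_n]$ in $\End(w^{\otimes n})$.
The element $\bar c=c_\lambda/H_\lambda$ is an idempotent of $\lZ_{(\ell)}[\Sy_n]$.
The module $V=\lF_\ell[\Sy_n]\bar c$ is the reduction of an absolutely irreducible representation whose dimension is divisible by the $\ell$-part of $n!$.
By the Brauer--Nesbitt theorem~\cite[\S16.4]{serre}, such a reduction is absolutely simple.

Suppose $\bar c$ is nonzero in $B_{(\ell)}$.
Then $B_{(\ell)}\bar c$ is a nonzero finitely generated summand of $B_{(\ell)}$, so $(B/\ell B)\bar c\neq0$ by Nakayama's lemma.
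This module is a quotient of $V$, hence isomorphic to it.
By Burnside's theorem $B/\ell B$ then surjects onto $\End_{\lF_\ell}(V)$, which has dimension $f_\lambda^2>m^{2n}$.
This contradicts Lemma~\ref{lem:count}.

Hence $uc_\lambda$ acts as zero on $w^{\otimes n}$ for some integer $u$ prime to $\ell$.
By Lemma~\ref{lem:filtered}, some power $(uc_\lambda)^t=u^tH_\lambda^{t-1}c_\lambda$ acts as zero on $y^{\otimes n}$, and so also on $y^{\otimes N}$.
Thus $J$ contains $u^tH_\lambda^{t-1}$, which is prime to $\ell$.
\end{proof}

With Examples~\ref{egs:identities}, this gives the following.
Its second assertion should be compared with~\cite[Theorem~4.4]{integral}.

\begin{cor}\label{cor:cells}
A retract of an object with $r\geq1$ cells satisfies a permutation identity of degree $676r^2$.
The Schur-finite objects form a thick subcategory of $\D(\one)$ containing all invertible objects.\qed
\end{cor}

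\section{Orthogonal families on perfect complexes}\label{sec:complexes}

Almkvist~\cite{almkvist} showed that an $r\times r$ matrix $\delta$ of square zero over a commutative ring satisfies $\tr(\delta)^{r+1}=0$.
We now show that the same exponent works for complexes, even though the composites vanish only up to homotopy.
Recall that in the derived category, the trace of a chain map on a bounded complex of finite free modules is the alternating sum of the traces of its components.

\begin{prop}\label{prop:complexes}
Let $R$ be a commutative ring, and let $(K,\partial)$ be a bounded cochain complex of free $R$-modules of total rank $r$.
Let $\delta_1,\dots,\delta_n$ be chain endomorphisms of $K$ such that $\delta_i\delta_j$ is nullhomotopic for $i\neq j$.
If $n>r$, then $\tr(\delta_1)\cdots\tr(\delta_n)=0$.
\end{prop}
\begin{proof}
Write $\delta_i\delta_j=\partial h_{ij}+h_{ij}\partial$.
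Extend scalars to $R[\ep_1,\dots,\ep_n]/(\ep_1^2,\dots,\ep_n^2)$, and put
\[\delta=\sum_i\ep_i\delta_i,\qquad h=\sum_{i\neq j}\ep_i\ep_jh_{ij},\qquad X=1+\delta,\qquad Y=1-\delta.\]
Then $X$ is a chain automorphism and $\delta^2=\partial h+h\partial$.
For an automorphism $Z$ of the graded module $K$, write $\Ber(Z)=\prod_k\det(Z\mid K^k)^{(-1)^k}$.
We will compute $\Ber(X)$ in two ways.

First, the ordered product $X'=\prod_i(1+\ep_i\delta_i)$ is homotopic to $X$, by a homotopy whose entries lie in the nilpotent ideal $(\ep_1,\dots,\ep_n)$.
Hence for some $s$ with entries in this ideal,
\[X^{-1}X'=1+s\partial+\partial s=(1+s\partial)(1+\partial s).\]
Sylvester's identity gives $\det(1+s\partial\mid K^k)=\det(1+\partial s\mid K^{k+1})$, so $\Ber(X^{-1}X')=1$.
Therefore
\begin{equation}\label{eq:ber}
\Ber(X)=\Ber(X')=\prod_i\big(1+\ep_i\tr(\delta_i)\big).
\end{equation}

Second, consider the following $r\times r$ matrix, acting on $K^{\mathrm{even}}\oplus K^{\mathrm{odd}}$:
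\[M=\begin{pmatrix}X&\partial+h\\-(\partial+h)&Y\end{pmatrix}.\]
Put $h'=XhX^{-1}$ and $\omega=h'-h$.
Taking the Schur complement of the upper left block and multiplying it on the left by $X$, we find
\begin{align*}
\det M&=\Ber(X)\cdot\det\big(XY+(\partial+h')(\partial+h)\mid K^{\mathrm{odd}}\big)\\
&=\Ber(X)\cdot\det\big(1+\omega\partial+h'h\mid K^{\mathrm{odd}}\big).
\end{align*}
Since $1+\omega\partial$ preserves degrees and $h'h$ lowers them, the term $h'h$ does not affect the last determinant.
Moreover $\partial\omega+\omega\partial=X\delta^2X^{-1}-\delta^2=0$, so
\[\det(1\pm\omega\partial\mid K^k)=\det(1\pm\partial\omega\mid K^{k+1})=\det(1\mp\omega\partial\mid K^{k+1}).\]
As $K$ is bounded, all these determinants equal $1$.
Thus $\det M=\Ber(X)$.

Now expand $\det M$ as a sum over permutations of a homogeneous basis.
A nonzero entry of $M$ raises cohomological degree by one, preserves it, or lowers it by one, and its degree in the $\ep_i$ is accordingly at most $0$, $1$, or $2$.
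A nonzero term uses equally many entries of the first and third kinds, so it has degree at most $r$ in the $\ep_i$.
Since $n>r$, the coefficient of $\ep_1\cdots\ep_n$ in~\eqref{eq:ber} is zero.
\end{proof}

\section{Generic orthogonal families}\label{sec:generic}

We next prove a converse to Proposition~\ref{prop:identity}.
An object may have too few endomorphisms to reveal anything about its tensor powers, so we allow an extension of scalars.
For this we need categories of modules, and we therefore work with a presentably symmetric monoidal stable $\infty$-category $\cC$, as in Example~\ref{eg:infty}.
By a \textbf{base change} we mean a colimit-preserving symmetric monoidal functor $F\colon\cC\to\cC'$ to another such $\infty$-category.

The idea of adjoining generic vectors and covectors to an object is taken from Deligne~\cite{deligne02}, who uses symmetric algebras in characteristic zero.
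We use trivial square-zero extensions, which involve no symmetric powers, and then orthogonalize by Cramer's rule.

Let $E=\{1,\dots,n\}^2$, regarded as a square array.
Let $\mathrm{Row}$ and $\mathrm{Col}$ be the groups of permutations of $E$ preserving each row and each column, respectively.
The Young symmetrizer
\[\gamma_n=\sum_{\rho\in\mathrm{Row}}\ \sum_{\kappa\in\mathrm{Col}}\sgn(\rho)\,\rho\kappa^{-1}\ \in\ \lZ[\Sy_{n^2}]\]
has coefficient $1$ at the identity, since $\mathrm{Row}\cap\mathrm{Col}$ is trivial.

\begin{thm}\label{thm:generic}
Let $z\in\cC$ be dualizable and let $n\geq1$.
There are a base change $F_n\colon\cC\to\cC_n$ and untwisted endomorphisms $\delta_1,\dots,\delta_n$ of $F_nz$ such that, in the homotopy category,
\begin{enumerate}
\item $\delta_i\delta_j=0$ and $\tr(\delta_i)^2=0$ for all $i$ and $j$, and
\item $\tr(\delta_1)\cdots\tr(\delta_n)=0$ if and only if $\gamma_n$ acts as zero on $z^{\otimes n^2}$.
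\end{enumerate}
\end{thm}
\begin{proof}
For any $M\in\cC$ there is a commutative algebra $\lS\oplus M$, the trivial square-zero extension, whose multiplication restricts to zero on $M\otimes M$ in the homotopy category~\cite[\S7.3.4]{lurie}.
Let
\[A=\bigotimes_{c\in E}(\lS\oplus Dz)\ \otimes\ \bigotimes_{c\in E}(\lS\oplus z),\]
let $\cC_n=\Mod_A(\cC)$, and let $F_n=A\otimes-$.
The rest of the proof takes place in homotopy categories.
Morphisms $F_nu\to F_nv$ correspond to morphisms $u\to A\otimes v$, and they are composed and tensored using the multiplication of $A$.
In particular, the endomorphisms of the unit of $\cC_n$ form the commutative ring $[\lS,A]$.

For $c\in E$, let $v_c\colon F_n\lS\to F_nz$ correspond to the coevaluation $\lS\to Dz\otimes z$, followed by the inclusion of the $c$th copy of $Dz$ into $A$.
Let $\alpha_c\colon F_nz\to F_n\lS$ correspond to the inclusion of the $c$th copy of $z$ into $A$.
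These maps have two properties.
\begin{itemize}
\item[(a)] A composite or tensor product in which some $v_c$ or some $\alpha_c$ occurs twice is zero, since it factors through the multiplication on a square-zero summand.
\item[(b)] The summand $Dz^{\otimes E}\otimes z^{\otimes E}$ of $A$ exhibits $\End(z^{\otimes E})$ as an additive summand of $[\lS,A]$.
For a permutation $\tau$ of $E$, the product $\prod_c(\alpha_{\tau(c)}v_c)$ lies in this summand, and is the action of $\tau$ on $z^{\otimes E}$.
Indeed, it is the tensor product of the coevaluations joining the $c$th copy of $Dz$ to the $\tau(c)$th copy of $z$.
\end{itemize}

For each column $j$, put $v_j=\sum_iv_{(i,j)}$.
For each row $i$, let $G_i$ be the $n\times n$ matrix over $[\lS,A]$ with entries $(G_i)_{kj}=\alpha_{(i,k)}v_j$, and define
\[d_i=\det G_i,\qquad\beta_i=\sum_k\adj(G_i)_{ik}\,\alpha_{(i,k)},\qquad\delta_i=v_i\beta_i.\]
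Since $\adj(G_i)G_i=d_i\cdot1$, we have $\beta_iv_i=d_i$, and $\beta_iv_j=0$ for $j\neq i$.
Hence $\tr(\delta_i)=d_i$, and $\delta_i\delta_j=0$ for $j\neq i$, and $\delta_i^2=d_i\delta_i$.
Every monomial in $d_i$ or in $\beta_i$ contains all of $\alpha_{(i,1)},\dots,\alpha_{(i,n)}$.
By (a), therefore, $d_i\delta_i=0$ and $d_i^2=0$.
This proves (1).

Multiplying out the determinants gives
\[d_1\cdots d_n=\sum_{\rho\in\mathrm{Row}}\sgn(\rho)\prod_{(i,j)\in E}\big(\alpha_{\rho(i,j)}v_j\big).\]
In each product the vector $v_j$ occurs $n$ times.
When we expand it into its $n$ summands, (a) shows that only the terms using each summand exactly once survive.
Thus
\[d_1\cdots d_n=\sum_{\rho\in\mathrm{Row}}\ \sum_{\kappa\in\mathrm{Col}}\sgn(\rho)\prod_{c\in E}\big(\alpha_{\rho(c)}v_{\kappa(c)}\big).\]
By (b), this is the action of $\gamma_n$, regarded as an element of the summand $\End(z^{\otimes E})$ of $[\lS,A]$.
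This proves (2).
\end{proof}

\section{The additivity of traces without coherence}\label{sec:main}

We can now return to triangles.
A morphism $d\colon p\to q$ is called \textbf{$\otimes$-nilpotent} if $d^{\otimes N}=0$ for some $N$.
For $p=q=\lS$ this is nilpotence in the ring $\End(\lS)$.

\begin{thm}\label{thm:main}
Let $\D$ be a closed symmetric monoidal derivator which is stable and strong.
Let $\Delta$ be a distinguished triangle of dualizable objects in $\D(\one)$, and let $\phi_1,\dots,\phi_N$ be arbitrary twisted endomorphisms of $\Delta$.
Then
\[\df(\phi_1)\otimes\dots\otimes\df(\phi_N)=0\]
in each of the following cases.
\begin{enumerate}
\item Some vertex of $\Delta$ satisfies a permutation identity of degree $N$.
\item Some vertex has rank at most $(a|b)$, and $N\geq a+b+1$.
\item Some vertex is a retract of an object with $r\geq1$ cells, and $N\geq676r^2$.
\item $\D(\one)$ is the derived category of a commutative ring, the $\phi_i$ are untwisted, some vertex is a bounded complex of free modules of total rank $r$, and $N\geq r+1$.
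\end{enumerate}
In particular, if one vertex is Schur-finite, then every twisted endomorphism of $\Delta$ has $\otimes$-nilpotent defect.
\end{thm}
\begin{proof}
By Remark~\ref{rmk:rotate} we may assume that the vertex in question is $z$.
By Lemma~\ref{lem:reduce}, the defects are the traces of an orthogonal family on $z$.
Cases (1), (2), and (4) now follow from Propositions~\ref{prop:identity}, \ref{prop:kimura}, and~\ref{prop:complexes}.
Case (3) follows from (1) and Corollary~\ref{cor:cells}.
\end{proof}

The corollary to the main theorem of~\cite{gps} provides \emph{some} $\phi_z$ for which traces are additive.
We can now say when \emph{every} $\phi_z$ will do.

\begin{cor}\label{cor:reduced}
For $\D$ as above, the following are equivalent.
\begin{enumerate}
\item The ring $\End(\lS)$ is reduced.
\item We have $\tr(\phi_x)+\tr(\phi_z)=\tr(\phi_y)$ for every untwisted endomorphism of every distinguished triangle of dualizable objects with a Schur-finite vertex.
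\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{thm:main} shows that (1) implies (2).
For the converse, apply Lemma~\ref{lem:realize} with $p=z=\lS$ to an element of square zero.
\end{proof}

\begin{cor}
Let $R$ be an $E_\infty$-ring.
Traces are additive modulo the nilradical of $\pi_0R$ on all endomorphisms of distinguished triangles of perfect $R$-modules.
They are exactly additive on all of these if and only if $\pi_0R$ is reduced.
\end{cor}
\begin{proof}
The perfect modules are the dualizable ones, and they form the thick subcategory generated by the unit.
They are thus Schur-finite by Corollary~\ref{cor:cells}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:reduced} apply.
\end{proof}

Our last theorem shows that, among conditions on a vertex which are preserved by base change, nothing weaker than Schur-finiteness suffices.

\begin{thm}\label{thm:converse}
Let $\cC$ be a presentably symmetric monoidal stable $\infty$-category, and let $z\in\cC$ be dualizable.
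The following are equivalent.
\begin{enumerate}
\item The object $z$ is Schur-finite.
\item For every base change $F\colon\cC\to\cC'$, every twisted endomorphism of a distinguished triangle of dualizable objects with vertex $Fz$ has $\otimes$-nilpotent defect.
\item There is an $n\geq1$ such that all the defects in (2) satisfy $\df(\phi)^{\otimes n}=0$.
\end{enumerate}
An identity of degree $N$ gives (3) with $n=N$, and (3) gives an identity of degree $n^2$.
If $\cC$ is $\lQ$-linear, then it suffices in (2) and (3) to consider untwisted endomorphisms.
\end{thm}
\begin{proof}
An identity for $z$ is also one for $Fz$, so (1) implies (3) by Theorem~\ref{thm:main}.
Clearly (3) implies (2).

Suppose that $z$ satisfies no identity of degree $n^2$.
Then $\gamma_n$ acts nontrivially on $z^{\otimes n^2}$, so the maps $\delta_i$ of Theorem~\ref{thm:generic} satisfy $\tr(\delta_1)\cdots\tr(\delta_n)\neq0$.
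Let $p$ be the sum of $n$ copies of the unit of $\cC_n$, and let
\[\delta=(\delta_1,\dots,\delta_n)\colon p\otimes F_nz\to F_nz.\]
The components of $\delta\diamond\delta$ are the maps $\delta_i\delta_j=0$, while one component of $\tr(\delta)^{\otimes n}$ is $\tr(\delta_1)\cdots\tr(\delta_n)$.
Lemma~\ref{lem:realize} now gives a triangle $\Delta_n$ with vertex $F_nz$ and a twisted endomorphism $\phi_n$ such that $\df(\phi_n)^{\otimes n}\neq0$.
Thus (3) fails for this $n$.
In the $\lQ$-linear case we may use the untwisted map $\delta=\sum_i\delta_i$ instead, since $\delta^2=0$ and $\tr(\delta)^n=n!\,\tr(\delta_1)\cdots\tr(\delta_n)\neq0$.

If $z$ is not Schur-finite, we can do this for every $n$.
The functors $F_n$ assemble into a base change $F\colon\cC\to\prod_n\cC_n$.
In the product, triangles, duals, and traces are computed componentwise.
So $(\phi_n)_n$ is a twisted endomorphism of the triangle $(\Delta_n)_n$ with vertex $Fz$, and no tensor power of its defect vanishes.
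Hence (2) implies (1).
\end{proof}

\begin{eg}\label{eg:sharp}
The bounds in parts (1), (2), and (4) of Theorem~\ref{thm:main} are the best possible.
Let $r=a+b$ and $R=\lQ[\ep_1,\dots,\ep_r]/(\ep_1^2,\dots,\ep_r^2)$.
On $z=R^{\oplus a}\oplus\Sigma R^{\oplus b}$, the diagonal map $\delta$ with entries $\ep_i$ has square zero, and
\[\tr(\delta)^r=\pm\, r!\,\ep_1\cdots\ep_r\neq0.\]
By Lemma~\ref{lem:realize}, $\tr(\delta)$ is a defect.
This object has rank at most $(a|b)$ and total rank $r$, and when $b=0$ it satisfies an identity of degree $r+1$.
\end{eg}

\begin{eg}
The degree $n^2$ in Theorem~\ref{thm:converse} cannot be lowered by more than a factor of $4$.
In the derived category of $\lQ$, the object $\lQ^{\oplus a}\oplus\Sigma\lQ^{\oplus a}$ satisfies condition (3) with $n=2a+1$, by Theorem~\ref{thm:main}(2).
A Schur functor annihilates it only if its diagram contains a square of side $a+1$~\cite[\S1]{deligne02}, so every identity has degree at least $(a+1)^2>n^2/4$.
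The same object shows that the degree in Corollary~\ref{cor:cells} must grow quadratically in $r$.
\end{eg}

\begin{eg}
In positive characteristic, Theorem~\ref{thm:converse} does require twisted endomorphisms.
Let $\cC$ be the product of countably many copies of the derived $\infty$-category of $\lF_\ell$, and let $z=(\lF_\ell^{\oplus n})_n$.
This is not Schur-finite, since $\lF_\ell[\Sy_n]$ acts faithfully on $(\lF_\ell^{\oplus n})^{\otimes n}$.
After any base change, an untwisted endomorphism $\delta$ of $z$ is a sequence of square matrices over commutative $\lF_\ell$-algebras, so $\tr(\delta)^\ell=\tr(\delta^\ell)$.
By Lemma~\ref{lem:reduce}, every untwisted defect therefore satisfies $\df(\phi)^\ell=0$.
\end{eg}

\begin{rmk}
We have not determined the best bound in Theorem~\ref{thm:main}(3).
By Example~\ref{eg:sharp} it lies between $r+1$ and $676r^2$.
\end{rmk}

\appendix

\section{On tensor powers of filtered objects}\label{sec:appendix}

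Here we prove Lemma~\ref{lem:filtered}.
The argument is the familiar filtration of a tensor power (cf.~\cite{mazza,hyslop}), constructed using only the structure of a monoidal derivator.
We use freely that restrictions, Kan extensions, and external products with a fixed diagram are exact morphisms of stable derivators.

Let $L$ be the poset $\{1<\dots<r\}$.
For $X\in\D(L)$, let $\gr_jX$ be the cofiber of $X_{j-1}\to X_j$, where $X_0=0$.
The diagram $j_!u$ is zero below $j$ and constant at $u$ from $j$ onward, so its only nonzero graded piece is $\gr_j(j_!u)=u$.

\begin{lem}\label{lem:lift}
If $y$ is built from $z_1,\dots,z_r$, then there is an $X\in\D(L)$ with $X_r\cong y$ and $\gr_jX\cong z_j$ for all $j$.
\end{lem}
\begin{proof}
Start with the zero diagram.
Suppose $X'$ has graded pieces $z_1,\dots,z_{j-1},0,\dots,0$, and $X'_j\cong y_{j-1}$.
The connecting map $\Sigma^{-1}z_j\to y_{j-1}$ corresponds to a map $j_!\Sigma^{-1}z_j\to X'$.
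Its cone in the triangulated category $\D(L)$ has graded pieces $z_1,\dots,z_j,0,\dots,0$, and value $y_j$ from $j$ onward.
\end{proof}

For $j>1$, restriction along the functor $L\times\two\to L$ given by $(i,0)\mapsto\min(i,j-1)$ and $(i,1)\mapsto i$ produces a coherent arrow $X_{<j}\to X$.
We set $X_{<1}=0$.
The cofiber of $X_{<j}\to X_{<j+1}$ is $j_!\gr_jX$ and $X_{<r+1}=X$, so every $X$ is an iterated extension of diagrams of the form $j_!u$.

Define $X^j$ by taking the cofiber of $X_{<j}\to X$, restricting it to the sieve $\{1,\dots,j\}$, and extending by zero.
This diagram has value $\gr_jX$ at $j$ and vanishes elsewhere.
The construction $X\mapsto X^j$ is an exact morphism of derivators.
Since extension by zero from a sieve is a right Kan extension, it comes with a natural map $X\to X^j$.

Now let $P=L^n$, and write $|S|=S_1+\dots+S_n$ for $S\in P$.
For $Z\in\D(P)$, let $F_kZ$ be the colimit of $Z$ over the sieve $P_k=\{S:|S|\leq k\}$.
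These objects form a coherent sequence, namely the left Kan extension of $Z$ along $|\cdot|\colon P\to\{n-1<\dots<nr\}$.
Let $G_kZ$ be the cofiber of $F_{k-1}Z\to F_kZ$.
For diagrams $Y_1,\dots,Y_n\in\D(L)$, external products give a morphism
\[\theta_k\colon Y_1\otimes\dots\otimes Y_n\longrightarrow U_k=\bigoplus_{|S|=k}Y_1^{S_1}\otimes\dots\otimes Y_n^{S_n}\]
in $\D(P)$.

\begin{lem}\label{lem:graded}
The morphism $G_k(\theta_k)$ is an isomorphism.
\end{lem}
\begin{proof}
In each variable $Y_i$ it is a transformation between exact morphisms of derivators, so the class of $Y_i$ for which it is invertible is closed under extensions.
We may therefore assume that $Y_i=(T_i)_!u_i$ for all $i$, where $T\in P$.
By cocontinuity of the product, the source of $\theta_k$ is then $T_!u$, with $u=u_1\otimes\dots\otimes u_n$.

The sequence $F_k(T_!u)$ is zero for $k<|T|$ and constant at $u$ for $k\geq|T|$.
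If $|T|\neq k$, it follows that $G_k(T_!u)=0$, and in this case $U_k=0$ as well.
If $|T|=k$, then $\theta_k$ restricts to an isomorphism on $P_k$: it is invertible at $T$, and both diagrams vanish at the other points of $P_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:filtered}]
Choose $X$ as in Lemma~\ref{lem:lift}, take $Y_1=\dots=Y_n=X$, and let $Q\in\D(P)$ be their external product.
Then $F_{n-1}Q=0$ and $F_{nr}Q\cong Q_{(r,\dots,r)}\cong y^{\otimes n}$.
The diagram $U_k$ is concentrated on the points with $|S|=k$, which are maximal in $P_k$.
Hence $F_{k-1}U_k=0$, and the coprojections give an isomorphism
\begin{equation}\label{eq:graded}
\bigoplus_{|S|=k}z_{S_1}\otimes\dots\otimes z_{S_n}\;\cong\;F_kU_k.
\end{equation}
By Lemma~\ref{lem:graded} we obtain distinguished triangles
\[F_{k-1}Q\xrightarrow{\ \iota\ }F_kQ\xrightarrow{\ F_k\theta_k\ }F_kU_k\longrightarrow\Sigma F_{k-1}Q.\]

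A permutation $\sigma$ acts on $P$ by permuting coordinates, and it preserves each $P_k$.
The symmetry of the external product gives isomorphisms $Q\cong\sigma^*Q$ and $U_k\cong\sigma^*U_k$, compatible with $\theta_k$ by naturality.
Composing with the canonical isomorphisms $F_k\sigma^*\cong F_k$, we get automorphisms of $F_kQ$ and $F_kU_k$ which commute with $\iota$ and $F_k\theta_k$.
These canonical isomorphisms are compatible with coprojections.
So on $F_{nr}Q$ we recover the usual action of $\sigma$ on $y^{\otimes n}$, and on $F_kU_k$ we recover its usual action on the summand~\eqref{eq:graded} of $w^{\otimes n}$.

Let $a=\sum a_\sigma\sigma$ act as zero on $w^{\otimes n}$, and let $a_{(k)}$ be the corresponding linear combination of automorphisms of $F_kQ$.
Then $F_k\theta_k\circ a_{(k)}=0$, so $a_{(k)}=\iota b$ for some $b$.
If $a_{(k-1)}^t=0$, then
\[a_{(k)}^{t+1}=a_{(k)}^t\,\iota\,b=\iota\,a_{(k-1)}^t\,b=0.\]
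By induction from $F_{n-1}Q=0$, the element $a$ acts nilpotently on $F_{nr}Q\cong y^{\otimes n}$.
\end{proof}

\end{document}
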